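\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\cP{\mathcal P}\def\cB{\mathcal B}\def\cD{\mathcal D}
\def\Pn{\mathbb P_n}\def\bP{\mathbf P}\def\bE{\mathbf E}
\def\la{\lambda}\def\ep{\varepsilon}\def\vp{\varphi}

\title{Limit shapes of restricted partitions: classification and transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for uniformly random partitions with parts in a set $U$ and multiplicities in a set $M$ to have a limit shape, answering a question of DeSalvo and Pak. For example, with unrestricted multiplicities a limit shape exists if and only if the counting function of $U$ varies regularly with positive index. We extend their transfer theorems to these classes and to all linear bijections, replacing the stability hypothesis by a criterion which is also necessary. For bounded multiplicities we find two sharp thresholds on the density of $U$.
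\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
The Young diagram of a large random partition often follows a fixed curve, its \emph{limit shape}. DeSalvo and Pak~\cite{DP} showed that this curve can be carried along a linear bijection, and so reached classes, such as convex partitions, which are not defined by restrictions on multiplicities. Their transfer theorems start from partitions whose parts are values of a polynomial, with multiplicities unrestricted or bounded by a constant. They also require the coefficients of the bijection to be \emph{stable}, that is, to have a scaling limit.

This leaves two questions. Which sets of parts and of multiplicities give a limit shape~\cite[\S13.1]{DP}? And which linear bijections transfer it? We answer both by criteria that are necessary as well as sufficient.

\subsection{Brief history}
The standard method replaces the multiplicities by independent random variables and then conditions on the size; see Fristedt~\cite{Fri}, Vershik~\cite{Ver} and Pittel~\cite{Pit}. Vershik asked which measures of this kind have a limit shape. The closest result to ours is due to Yakubovich~\cite{Yak}, who also allows weights. In our setting he treats the independent model when the counting function of the parts varies regularly with positive index, and the generating function of the multiplicities has at worst a pole at~$1$. His passage to a fixed size needs further arithmetic and regularity conditions on the parts. Bogachev~\cite{Bog} treats a wide class of weights on the multiplicities when all parts are allowed. Results on nonexistence and classification for other ensembles appear in~\cite{EG,FS}. We know of no earlier converse theorem for the uniform measure.

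\subsection{Limit shapes}
Let $U\subset\N=\{1,2,\dots\}$ be infinite, with counting function $A(x)=|U\cap[1,x]|$. Let $M\subset\N_0=\N\cup\{0\}$ contain $0$ and at least one other element. Write $m_u=m_u(\la)$ for the multiplicity of $u$ in a partition $\la$. As in~\cite{CW}, let $\cP_{U,M}$ be the class of partitions with all parts in $U$ and all multiplicities in $M$. Let $S$ be the set of their sizes. For $n\in S$, let $\Pn$ be the uniform measure on those of size $n$. Limits in $n$ are always taken through $S$.

We call $(U,M)$ \emph{admissible} if $S$ is eventually periodic. This covers the usual convention that $n$ runs through all large multiples of a gcd. It is automatic for $M=\N_0$, since $S$ is then a semigroup.

Let $D_\la(t)=\sum_{u\ge t}m_u$, and let $\cD$ be the set of nonincreasing probability densities on $(0,\infty)$. A \emph{scaling function} is a positive nondecreasing function tending to infinity. As in~\cite{DP,Yak}, a class has \emph{limit shape} $\Phi\in\cD$ under the scaling function $\alpha$ if
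\[
\frac{\alpha(n)}n\,D_\la\bigl(\alpha(n)t\bigr)\longrightarrow\Phi(t)
\]
in probability at every continuity point of $\Phi$, for $\la$ uniform of size $n$ in the class.

We call $U$ \emph{regular of index} $\beta\ge0$, with \emph{gauge} $\ell$, if
\begin{equation}\label{regular}
\lim_{x\to\infty}\frac{A(yx)-A(x)}{\ell(x)}=\int_1^y t^{\beta-1}\,dt\qquad\text{for all }y>1.
\end{equation}
For $\beta>0$ this just says that $A(yx)/A(x)\to y^\beta$, and then $\ell\sim\beta A$. Put
\[
\Lambda(y)=\log\sum_{m\in M}e^{-my},\qquad h=-\Lambda',\qquad \kappa=\int_0^\infty y^\beta h(y)\,dy .
\]
The function $h$ is positive and strictly decreasing. Define the scaling function $s=s(n)$ by
\[
\sum_{u\in U}u\,h(u/s)=n .
\]

\subsection{New results}

\begin{theorem}[Classification]\label{main}
Let $(U,M)$ be admissible.
\begin{enumerate}
\item If $M$ is infinite, then $\cP_{U,M}$ has a continuous limit shape if and only if $U$ is regular of some index $\beta>0$. For $M=\N_0$ the word ``continuous'' may be omitted.
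\item If $M$ is finite and $\cP_{U,M}$ has a limit shape, then $U$ is regular of some index $\beta\ge0$. The converse holds provided that
\begin{equation}\label{growth}
\liminf_{x\to\infty}\frac{A(2x)-A(x)}{\log\log x}>0,
\end{equation}
which is automatic when $\beta>0$.
\end{enumerate}
Under either sufficient condition, the limit shape under $s(n)$ is
\begin{equation}\label{shape}
\Phi(t)=\frac1\kappa\int_t^\infty h(y)\,y^{\beta-1}\,dy .
\end{equation}
\end{theorem}

\begin{cor}\label{unres}
Partitions with parts in $U$ have a limit shape if and only if $A(x)$ is regularly varying of positive index.
\end{cor}

Call $(U,M)$ \emph{good} if it is admissible and satisfies one of the sufficient conditions of Theorem~\ref{main}. Our transfer theorems, stated in Section~\ref{s:transfer}, apply to every good pair and every linear bijection $\vp$. The second of them says that, under any regularly varying scaling of positive index, \emph{the image class has a limit shape if and only if the images of the staircase partitions have one}. It also expresses the first shape through the second.

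The hypotheses of Theorem~\ref{main} are sharp in the following sense. Write $U=\{u_1<u_2<\cdots\}$.

\begin{theorem}[First threshold]\label{th1}
If $U$ is regular and $\liminf A(x)/\sqrt x>0$, then $(U,M)$ is good for every $M$. In particular, $u_k\sim Bk^r$ with $r\le2$ implies \eqref{shape} with no other assumption. On the other hand, for every $r>2$, $B>0$ and finite $M$ there is a set $U$ with $u_k\sim Bk^r$ such that $\cP_{U,M}$ has no continuous limit shape.
\end{theorem}

\begin{theorem}[Second threshold]\label{th2}
Let $M=\{0,1\}$, and let $\ell$ be slowly varying with $\ell(x)\to\infty$ and $\ell(x)=o(\log\log x)$. There are two sets $U$, both regular of index $0$ with gauge $\ell$ and both with $S=\N_0$, such that $\cP_{U,M}$ has a limit shape for one and not for the other.
\end{theorem}

Thus, below $\log\log x$, the gauge does not decide whether a limit shape exists.

\subsection{Contents of the paper}
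Section~\ref{s:ex} gives examples and Section~\ref{s:not} collects basic tools. The transfer theorems are stated in Section~\ref{s:transfer}. Their proofs, and that of the sufficiency in Theorem~\ref{main}, occupy Sections~\ref{s:prob} and~\ref{s:proofs}. Necessity is proved in Section~\ref{s:nec} and the thresholds in Section~\ref{s:thr}. Section~\ref{s:final} discusses sources and what remains open.

\section{Three motivating examples}\label{s:ex}

\subsection{Prime parts}
Let $U$ be the set of primes and let $M$ be arbitrary, for instance the set of squares. By Theorem~\ref{th1} and the prime number theorem, the limit shape is $\Lambda(t)/\kappa$, under $s(n)\sim\sqrt{n\log n/(2\kappa)}$. No exponential sums over primes are needed.

\subsection{Parts of the form $2^a3^b$}
Since $b\log_23$ is equidistributed modulo $1$, this set is regular of index $0$ with gauge $\log x/(\log2\log3)$. It contains the powers of $2$, so every integer is a sum of distinct elements. Hence partitions into \emph{distinct} parts $2^a3^b$ have limit shape
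\[
\frac1{\log2}\int_t^\infty\frac{dy}{y(e^y+1)},\qquad\text{under}\quad s(n)\sim\frac{n\log3}{\log n}.
\]
With unrestricted multiplicities there is no limit shape under any scaling, by Corollary~\ref{unres}. See~\cite{KRW} for the enumeration of such partitions.

\subsection{Convex partitions with prescribed corners}
Let $J\subset\N$ be regular of index $\delta>0$. Consider partitions $\mu$ whose second differences $\mu_j-2\mu_{j+1}+\mu_{j+2}$ are nonnegative, and vanish for $j\notin J$. Andrews's bijection (see~\cite[\S2.3]{DP}) obtains them from partitions into parts $\binom{j+1}2$, $j\in J$, by replacing each such part with the vector $(j,j-1,\dots,1)$ and adding the vectors. Theorem~\ref{T1} and a Riemann sum give the conjugate limit shape
\[
\frac{2^{1-\delta/2}}{\Gamma(1+\delta/2)\,\zeta(1+\delta/2)}\int_t^\infty\frac{(y-t)\,y^{\delta-1}}{e^{y^2/2}-1}\,dy,\qquad\text{under}\quad\sqrt{s(n)} .
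\]
The case $J=\N$ is in~\cite{DP}. Allowing corners only at primes gives the same curve, on a scale of order $(n\log n)^{1/3}$.

\section{Notations and basic results}\label{s:not}

\subsection{Notation}
Let $m_*$ be the least positive element of $M$. We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$. Positive constants $c,C$ may depend on $U,M$ and may change from line to line. Since $\Lambda$ is convex,
\begin{equation}\label{hbound}
0\le\Lambda(y)\le-\log(1-e^{-y}),\qquad y\,h(y)\le2\Lambda(y/2).
\end{equation}
If $M$ is finite, then $h$ is bounded.

We give $\cD$ the $L^1$ metric. By Scheff\'e's lemma and monotonicity, $F_k\to F$ in $\cD$ is equivalent to convergence at the continuity points of $F$, and also to $\int_0^tF_k\to\int_0^tF$ for all $t$. Passing to subsequences, the same holds for convergence in probability. By Helly's theorem, a subset of $\cD$ which is tight on the open half-line is relatively compact. The dilation $T_cF(t)=c^{-1}F(t/c)$ is jointly continuous in $(c,F)$.

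\subsection{Regular sets}
Let $U$ be regular of index $\beta$. By \eqref{regular}, the gauge is regularly varying of index $\beta\le1$. It tends to infinity, since $A$ takes integer values. Suppose $f$ is piecewise continuous and $y^\beta|f(y)|\le C\min(y^\delta,y^{-\delta})$ for some $\delta>0$. Then
\begin{equation}\label{riemann}
\frac1{\ell(s)}\sum_{u\in U}f(u/s)\longrightarrow\int_0^\infty f(y)\,y^{\beta-1}\,dy\qquad(s\to\infty).
\end{equation}
Indeed, on a compact range of $y$ this follows from \eqref{regular}, uniformly over bounded equicontinuous families of $f$. By Potter's bounds~\cite[Th.~1.5.6]{BGT}, the block $2^j<u/s\le2^{j+1}$ contributes $O(2^{-\delta|j|/2})$.

In particular, if $\beta>0$ or $M$ is finite, then
\begin{equation}\label{ns}
n\sim\kappa\,s\,\ell(s)\quad\text{for }s=s(n),\qquad\qquad\sum_{u\in U,\ u\le x}u\sim\frac{x\,\ell(x)}{1+\beta}.
\end{equation}

\subsection{Long intervals of sizes}
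The next lemma takes the place of the usual arithmetic conditions. For an admissible pair, let $\bar S\subset\Z$ be the periodic set which agrees with $S$ on large integers, and let $q$ be its least period.

\begin{lemma}\label{absorb}
Let $(U,M)$ be admissible, $U$ regular, and $L>0$. For all large $x$:
\begin{enumerate}
\item $q$ divides $mu$ whenever $m\in M$, $u\in U$ and $u>x/2$;
\item there is a closed interval $I$ of length $Lx$ such that every element of $I\cap\bar S$ is the size of a partition in $\cP_{U,M}$ with all parts at most $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\in U$ is large, its class modulo $q$ contains infinitely many $u'\in U$. For $n\in S$ and $u'>n$ we have $n+mu'\in S$. Hence $\bar S+mu\subset\bar S$. Counting residues gives equality, so $q\mid mu$.

The interval $I=[x/4,x/2]$ has the property in (2), with parts at most $x/2$. By regularity there are $\lceil8L\rceil$ disjoint pairs $u<u'$ in $U\cap(x/2,x]$ with $x/8\le m_*(u'-u)\le x/4$. Using either $u$ or $u'$ with multiplicity $m_*$, we may replace $I$ by $(I+m_*u)\cup(I+m_*u')$, because of (1). This is an interval, longer than $I$ by at least $x/8$. Do this for each pair.
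\end{proof}

\section{Transfer theorems}\label{s:transfer}

Let $\vp:\cP_{U,M}\to\cB$ be a size-preserving bijection onto a class of partitions. Following~\cite{DP}, it is an \textsf{MM}-\emph{bijection} if the multiplicities of $\vp(\la)$ are linear functions of the multiplicities of $\la$, and an \textsf{MP}-\emph{bijection} if the parts of $\vp(\la)$ are. An \textsf{MP}-bijection followed by conjugation is an \textsf{MM}-bijection. So we state the results for the latter; for the former they describe the \emph{conjugate limit shape}, that of the conjugate class.

Let $u^{m_*}$ denote the partition with $m_*$ parts equal to $u$. For an \textsf{MM}-bijection, linearity gives
\begin{equation}\label{linear}
D_{\vp(\la)}=\sum_{u\in U}m_u(\la)f_u,\qquad\text{where}\quad f_u=\frac1{m_*}D_{\vp(u^{m_*})}.
\end{equation}
Thus $f_u$ is automatically nonnegative and nonincreasing, and $\int f_u=u$.

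\begin{theorem}[First transfer theorem]\label{T1}
Let $(U,M)$ be good, let $\vp:\cP_{U,M}\to\cB$ be any \textsf{MM}-bijection, and let $b$ be any scaling function. Then $\cB$ has limit shape $\Psi$ under $b$ if and only if the functions
\[
E_n(t)=\frac{b(n)}n\sum_{u\in U}h\bigl(u/s(n)\bigr)\,f_u\bigl(b(n)t\bigr)
\]
converge to $\Psi$ in $\cD$.
\end{theorem}

Theorems 4.1 and 4.2 of~\cite{DP} concern the ``if'' direction for $U$ given by a polynomial of degree $r$, for $M=\N_0$ or $\{0,\dots,a-1\}$, and for $b(n)=n^{1/(1+r)}$. These pairs are admissible by~\cite{RS}. Stability serves there to make $E_n$ converge.

The second theorem removes the weights $h$ from the criterion. Let the \emph{staircase} $\Delta_x$ contain every $u\in U\cap[1,x]$ exactly $m_*$ times. The scaled diagram of its image is
\[
K_x(t)=\frac{b(|\Delta_x|)}{|\Delta_x|}\,D_{\vp(\Delta_x)}\bigl(b(|\Delta_x|)\,t\bigr),\qquad x\ge u_1 .
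\]

\begin{theorem}[Second transfer theorem]\label{T2}
In Theorem~\ref{T1}, let $b$ be regularly varying of index $\gamma>0$. Then $\cB$ has a limit shape under $b$ if and only if $K_x$ converges to some $K\in\cD$ as $x\to\infty$. In that case the limit shape is
\begin{equation}\label{formula}
\Psi=\int_0^\infty w(y)\,T_{c(y)}K\,dy,
\end{equation}
where
\[
z(y)=\frac{y^{1+\beta}}{(1+\beta)\kappa},\qquad w(y)=-h'(y)\,z(y),\qquad c(y)=\bigl(m_*z(y)\bigr)^\gamma .
\]
\end{theorem}

\section{Probabilistic setting}\label{s:prob}

\subsection{The independent model}
For $s>0$, let $\bP_s$ give each $\la\in\cP_{U,M}$ the probability $e^{-|\la|/s}/Z(s)$, where $\log Z(s)=\sum_u\Lambda(u/s)$. Under $\bP_s$ the variables $X_u=um_u$ are independent, with $\bE_sX_u=uh(u/s)$. Conditioning on $N=\sum X_u$ being $n$ gives $\Pn$. For coefficients $c_u\in[-1,1]$, put
\[
\Sigma=\sum_{u\in U}c_u\bigl(X_u-u\,h(u/s)\bigr).
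\]
In this section $(U,M)$ is good and $s=s(n)$.

\begin{theorem}[Equivalence of ensembles]\label{conc}
There is $c>0$ such that for every $\ep\in(0,1)$, all $n\ge n_0(\ep)$ in $S$, and all coefficients $c_u\in[-1,1]$,
\[
\Pn\bigl(|\Sigma|\ge\ep n\bigr)\le e^{-c\ep^2\ell(s)} .
\]
\end{theorem}

We first prove the bound for $\bP_s$. Let $\eta=\beta/8$ if $\beta>0$, and $\eta=1/2$ if $\beta=0$. For $Y\ge0$ and $|\tau|\le\eta$,
\[
\log\bE e^{\tau(Y-\bE Y)}\le\bE\bigl(e^{\tau Y}-1-\tau Y\bigr)\le(\tau/\eta)^2\,\bE\bigl(e^{\eta Y}-1\bigr).
\]
For $Y=X_u/s$ and $y=u/s$, the last expectation equals $e^{\Lambda(y-\eta y)-\Lambda(y)}-1\le e^{\eta yh(y/2)}-1$. By \eqref{hbound}, this decays exponentially as $y\to\infty$. As $y\to0$ it is $O(y^{-\beta/2})$ if $\beta>0$, and $O(y)$ if $M$ is finite. So \eqref{riemann} gives $\log\bE_se^{\tau\Sigma/s}\le C\tau^2\ell(s)$. By Markov's inequality and \eqref{ns},
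\begin{equation}\label{chernoff}
\bP_s\bigl(|\Sigma|\ge\ep n\bigr)\le2e^{-c\ep^2\ell(s)} .
\end{equation}
It remains to show that conditioning on $N=n$ costs only a factor $e^{o(\ell(s))}$.

\subsection{Proof of Theorem~\ref{conc} for $\beta>0$}
Fix a large $x$, and take $I$ from Lemma~\ref{absorb} with $L=2m_*$. Let $V$ consist of two elements of $U$ from each block $(2^jx,2^{j+1}x]$, $j\ge0$. Every element of $V$ exceeds the sum of the smaller ones by at most $2x$. By induction, the subset sums of $V$ have gaps at most $2x$.

Let $U'=U\setminus(V\cup[1,x])$. Every $\la\in\cP_{U',M}$ with $|\la|\le n-\max I$ extends to a partition of $n$ in $\cP_{U,M}$. To see this, add elements of $V$ with multiplicity $m_*$ so that the deficit falls in $I$. For large $n\in S$ the deficit lies in $\bar S$, so it can be filled with parts at most $x$. Different $\la$ have different extensions.

The set $U'$ is regular with gauge $\ell$. Let $Z'$ be its normalizing constant. By \eqref{riemann}, $\log Z'(s)\sim\log Z(s)\sim\kappa\ell(s)/\beta$. Fix a small $\delta>0$ and put $s'=(1-\delta)s$. In the independent model for $U'$ with parameter $s'$, we have $N/n\to(1-\delta)^{1+\beta}$ in probability. This follows from \eqref{ns} and \eqref{chernoff}, which do not use admissibility. Hence $(1-3\delta)n\le N\le n-\max I$ with probability at least $1/2$. It follows that $\cP_{U,M}$ has at least $\frac12Z'(s')e^{(1-3\delta)n/s'}$ partitions of $n$, and so
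\[
\log\bP_s(N=n)\ge-C\delta\,\ell(s)
\]
for large $n$. As $\delta$ is arbitrary, the theorem follows from \eqref{chernoff}. \qed

\subsection{Proof of Theorem~\ref{conc} for $\beta=0$}\label{ss:zero}
Now $M$ is finite and $\ell(x)\ge c\log\log x$, so we cannot afford to lose even a power of $n$. We show that for each fixed $\delta\in(0,1)$,
\begin{equation}\label{local}
\max_j\,\bP_s\Bigl(\sum_{u\le\delta s}X_u=j\Bigr)\le\frac{C_\delta}{s\sqrt{\ell(s)}},\qquad\qquad\bP_s(N=n)\ge\frac c{s\sqrt{\ell(s)}} .
\end{equation}
These imply $\Pn(\mathcal E)\le C_\delta'\,\bP_s(\mathcal E)$ for every event $\mathcal E$ determined by the parts larger than $\delta s$. The other parts contribute $O(\delta n)$ to $\Sigma$, by \eqref{ns}. Taking $\delta$ small compared with $\ep$, the theorem then follows from \eqref{chernoff}.

\smallskip\noindent\emph{Step 1: a recursion over scales.}
For $u\le s$, both $m_u=0$ and $m_u=m_*$ have probability bounded below. Hence $|\bE_se(\theta X_u)|\le\exp(-c_0\sin^2\pi m_*u\theta)$ for some $c_0>0$. For an interval $J$ put
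\[
Q_J(\theta)=c_0\sum_{u\in U\cap J}\sin^2\pi m_*u\theta,\qquad\text{so that}\quad Q_J(\theta-\theta')\le2Q_J(\theta)+2Q_J(\theta').
\]
Let $x_i=R^ix$, $Q_i=Q_{(x_i,x_{i+1}]}$ and $\ep_i=(\log x_i)^{-2}$. For $|t|\ge1$ we have $\int_1^R\sin^2(\pi m_*ty)\,dy/y\ge\frac12\log R-1$. By the uniformity in \eqref{riemann}, we can therefore fix an integer $R$ such that, for all large $x$ and all $i\ge0$,
\begin{equation}\label{Qi}
Q_i(\theta)\ge8\log\log x_i\qquad\text{whenever}\quad1/x_i\le|\theta|\le R/x_i .
\end{equation}
Consequently, within any interval of length $R/x_i$, the set where $e^{-Q_i}>\ep_i$ has diameter at most $1/x_i=R/x_{i+1}$. For $g\ge0$, let $[g]_i$ be the supremum of the integrals of $g$ over intervals of length $R/x_i$. We have shown that
\[
[e^{-Q_i}g]_i\le(1+R\ep_i)\,[g]_{i+1}.
\]
Note that $\sum_i\ep_i\to0$ as $x\to\infty$.

Let $2x\le X\le s$. Define $k$ by $x_k\le X/2<x_{k+1}$, and put $Q_*=Q_{(X/2,X]}$. Applying \eqref{riemann} uniformly to $t^{-2}\sin^2(\pi m_*ty)$ for $|t|\le2R^2$ and $y\in(1/2,1]$, we get
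\begin{equation}\label{Qstar}
Q_*(\theta)\ge c\,\ell(X)X^2\theta^2\qquad\text{for }|\theta|\le R/x_k .
\end{equation}
If $\theta_0$ minimizes $Q_*$ on a closed interval of length $R/x_k$, then $4Q_*(\theta)\ge Q_*(\theta-\theta_0)$ there. So $[e^{-Q_*}]_k\le C/(X\sqrt{\ell(X)})$. For $g_i=\exp(-Q_i-\dots-Q_{k-1}-Q_*)$ the recursion now yields
\begin{equation}\label{gi}
[g_i]_i\le\frac{C_1}{X\sqrt{\ell(X)}}\qquad(0\le i\le k),
\end{equation}
with $C_1$ independent of $x$. Once $x$ is fixed, the case $i=0$, $X=\delta s$ gives the first bound in \eqref{local} by Fourier inversion.

\smallskip\noindent\emph{Step 2: the lower bound.}
Take a nonzero Schwartz function $0\le\chi_0\le1$ whose Fourier transform is supported in $[-1,1]$. Fix $L$ so large that $\chi(t)=(1-4t^2/L^2)\chi_0(t)$ has positive integral. Then $\chi\le\mathbf 1_{[-L/2,L/2]}$, and $\hat\chi$ is supported in $[-1,1]$.

Take $I$ from Lemma~\ref{absorb}, with midpoint $j_0$, and put $Y=\sum_{u>x}X_u-n+j_0$. If $|Y|\le Lx/2$, then some configuration of the parts $u\le x$ makes $N=n$. Each such configuration has probability at least some $c_x>0$ for large $s$. Therefore
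\[
\bP_s(N=n)\ge c_x\,\bE_s\chi(Y/x)=c_x\,x\int_{-1/x}^{1/x}\hat\chi(x\theta)\,\bE_se(\theta Y)\,d\theta .
\]
Use Step 1 with $X=s$. For fixed $x$ we have $\bE_sY=O(1)$. By \eqref{riemann}, the variance of $Y$ is asymptotic to $\kappa s^2\ell(s)$, and $\sum\bE_sX_u^3=O(s^3\ell(s))$. Lyapunov's theorem, with \eqref{Qstar} for domination, shows that the integral over $|\theta|\le R/x_k$ is asymptotic to $\hat\chi(0)/(s\sqrt{2\pi\kappa\ell(s)})$.

The rest of the range is covered by the sets $1/x_i\le|\theta|\le R/x_i$ with $1\le i<k$. By \eqref{Qi} and \eqref{gi}, it contributes at most
\[
\|\hat\chi\|_\infty\sum_{i<k}2R\,\ep_i\,[g_{i+1}]_{i+1}\le\frac{2RC_1\|\hat\chi\|_\infty\sum_i\ep_i}{s\sqrt{\ell(s)}} .
\]
For a large fixed $x$ this is less than half of the main term. This proves \eqref{local}. \qed

\section{Proofs of transfer theorems}\label{s:proofs}

\subsection{Proof of Theorem~\ref{T1}}
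Note that $E_n\in\cD$. Let $F_\la$ be the diagram of $\vp(\la)$ scaled by $b(n)$. By \eqref{linear},
\[
\int_0^t(F_\la-E_n)=\frac\Sigma n\qquad\text{for}\quad c_u=\frac1u\int_0^{b(n)t}f_u\in[0,1].
\]
By Theorem~\ref{conc}, this tends to $0$ in probability for every $t$. So $F_\la\to\Psi$ in probability if and only if $E_n\to\Psi$. \qed

For the identity map and $b=s$, \eqref{riemann} and \eqref{ns} give $E_n(t)=\frac sn\sum_{u\ge ts}h(u/s)\to\Phi(t)$. This proves the sufficiency in Theorem~\ref{main}, together with \eqref{shape}.

\subsection{Proof of Theorem~\ref{T2}}
Writing $h(u/s)=\int_{u/s}^\infty(-h')$, we obtain
\begin{equation}\label{mix}
E_n=\int_0^\infty w_n(y)\,T_{c_n(y)}K_{sy}\,dy,\qquad w_n(y)=-h'(y)\frac{|\Delta_{sy}|}{m_*n},\quad c_n(y)=\frac{b(|\Delta_{sy}|)}{b(n)},
\end{equation}
where the integrand is $0$ for $sy<u_1$. By \eqref{ns}, $w_n\to w$ and $c_n\to c$ pointwise. Both $w_n$ and $w$ are probability densities, so $w_n\to w$ in $L^1$. Hence $K_x\to K$ implies that $E_n$ converges to \eqref{formula}, and Theorem~\ref{T1} applies.

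Conversely, suppose $E_n\to\Psi$. Since $S$ has bounded gaps, for $x\to\infty$ we can choose $n\in S$ with $s(n)\sim x$. From $\sum_uh(u/s)f_u\ge h(2)\sum_{u\le x}f_u$ we get $K_x\le C\,T_{c'}E_n$, where $c'=b(n)/b(|\Delta_x|)$ has a positive limit. So the family $\{K_x\}$ is tight, and lies in a compact subset of $\cD$. It follows from this and \eqref{ns} that $\|K_{x'}-K_x\|_1\to0$ when $x\to\infty$ and $x'/x\to1$.

By the Arzel\`a--Ascoli argument, every sequence $x_k\to\infty$ has a subsequence along which $K_{x_ky}\to L_y$ for all $y>0$, with $L_y$ continuous in $y$. Given $a>0$, take $s(n_k)\sim ax_k$ in \eqref{mix}. This gives $\Psi=\int w(y)T_{c(y)}L_{ay}\,dy$. Since $c(ay)/c(y)$ does not depend on $y$, any two such families $L,L'$ satisfy
\[
\int_0^\infty w(y)\,T_{c(ay)}(L_{ay}-L'_{ay})\,dy=0\qquad\text{for all }a>0 .
\]
Fix a compact interval $J\subset(0,\infty)$, and put $Q(\log y)=\int_JT_{c(y)}(L_y-L_y')$. Then $Q*W=0$ for $W(\tau)=e^{-\tau}w(e^{-\tau})$. The function $Q$ is continuous. It vanishes at $\pm\infty$, by tightness and because $\gamma>0$.

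By \eqref{hbound} and integration by parts, $\int y^pw(y)\,dy<\infty$ for small $|p|$. So $\hat W$ is analytic near the real line, with $\hat W(0)=1$, and its real zeros are isolated. The distribution $\hat Q$ is supported on these zeros~\cite[Th.~9.3]{Ru2}. Let $\chi$ be a Schwartz function such that $\hat\chi$ has compact support containing at most one zero. Then $Q*\chi$ is a polynomial times a character. It vanishes at infinity, so it is $0$. A partition of unity gives $Q=0$.

As $J$ is arbitrary, $L_1=L_1'$. Thus $K_x$ has only one limit point, and it converges. \qed

\section{Necessity of regularity}\label{s:nec}

Suppose that $\cP_{U,M}$ has a limit shape $\Phi$ under some scaling function $\alpha$. For a measure $\mu$ on $\R$, write $\mu^c(J)=\mu(J+c)$. Put
\[
\omega_\la=\frac1{|\la|}\sum_uX_u\,\delta_{\log u},
\]
and let $\omega$ be the image of the probability measure $-t\,d\Phi(t)$ under the logarithm. Then $\omega_\la^{\log\alpha(n)}\to\omega$ vaguely in probability, and hence weakly, as all these measures have mass $1$.

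Since $Z(s)\to\infty$, we have $N\to\infty$ in $\bP_s$-probability as $s\to\infty$. So every limit in $\Pn$-probability also holds in $\bP_s$-probability, with $N$ in place of $n$. The necessity in Theorem~\ref{main} follows from the next two statements.

\begin{lemma}\label{nobig}
If $(U,M)$ is admissible, then the largest part satisfies $\la_1/n\to0$ in probability. Moreover,
\begin{equation}\label{neg}
\max_uX_u/N\to0\qquad\text{in $\bP_s$-probability}
\end{equation}
if $\Phi$ is continuous, or if $(U,M)$ is admissible and $M$ is finite or equal to $\N_0$.
\end{lemma}

\begin{prop}\label{rigid}
If \eqref{neg} holds, then $U$ is regular of some index $\beta\ge0$, and $\beta>0$ if $M$ is infinite.
\end{prop}

\subsection{Proof of Lemma~\ref{nobig}}
If $\Phi$ is continuous, then $\omega$ has no atoms, and \eqref{neg} follows.

Now let $(U,M)$ be admissible, and put $H(n)=n/\alpha(n)$. Since $D_\la$ takes integer values, every finite limit point $H_*$ of $H$ satisfies $H_*\Phi(t)\in\N$ at each continuity point with $\Phi(t)>0$. So the finite limit points form a discrete set. Also $H(n')\le(1+o(1))H(n)$ for consecutive $n<n'$ in $S$, so all values between $\liminf H$ and $\limsup H$ are limit points. Hence $H$ has a limit in $(0,\infty]$.

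Suppose this limit is finite. By the same integrality, $\Phi$ has bounded support and $\la_1/n$ tends to a positive constant in probability. This forces $u_{k+1}/u_k\to1$, so $k_j=A(2^j)-A(2^{j-1})\to\infty$. As $k_j4^{-j}\to0$, there are infinitely many $j$ with $k_{j+i}\le4^ik_j$ for all $i\ge0$. For these $j$ and $s=2^j$, we have $N\ge csk_j$ with probability tending to $1$, while
\[
\bP_s\bigl(\la_1>s\sqrt{k_j}\bigr)\le C\sum_{i:\,2^i\ge\sqrt{k_j}}4^ik_j\,e^{-2^{i-1}}\longrightarrow0 .
\]
Thus $\la_1/N\to0$ along this sequence, a contradiction.

So $H\to\infty$. A part of size at least $\ep n$ would put mass at least $\ep$ near $+\infty$ in $\omega_\la^{\log\alpha(n)}$. Hence $\la_1/n\to0$, which gives \eqref{neg} for finite $M$.

For $M=\N_0$, condition $\bP_s$ on the set $V$ of part sizes which occur. For $u\in V$ we may write $X_u=u+u\lfloor s\xi_u/u\rfloor$, with independent standard exponential variables $\xi_u$. Then $\max X_u\le\la_1+s\max_V\xi_u$ and $N\ge s\sum_V\xi_u$. As $|V|\to\infty$ in probability, \eqref{neg} follows. \qed

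\subsection{Proof of Proposition~\ref{rigid}}
Put $s=e^\sigma$, $\rho=\sum_u\delta_{\log u}$, $G(t)=e^th(e^t)$ and $g=\log G$. The expected size is distributed among the parts according to the probability measure
\[
\nu_\sigma(dt)=\frac{G(t-\sigma)\,\rho(dt)}{W(\sigma)},\qquad\text{where}\quad W(\sigma)=\frac{\bE_sN}s .
\]

\smallskip\noindent\emph{Step 1: translates of $\nu_\sigma$ converge to $\omega$.}
Let $(X_u')$ be an independent copy of $(X_u)$, with sum $N'$, and let $|c_u|\le1$. Given the unordered pairs $\{X_u,X_u'\}$, the terms of $\sum c_u(X_u-X_u')$ have independent random signs. The conditional variance is at most $(N+N')\max(X_u+X_u')$. By \eqref{neg},
\begin{equation}\label{sym}
\frac{\sum c_u(X_u-X_u')}{N+N'}\longrightarrow0\quad\text{in probability, uniformly in }(c_u).
\end{equation}
In particular $N/B\to1$ in probability, where $B$ is any median of $N$.

We claim that $N/B\to1$ in $L^1$. Choose $s'>s$ with $\bP_{s'}(N\le2B)=1/2$. Then $N/B\to2$ in $\bP_{s'}$-probability. The density of $\bP_s$ with respect to $\bP_{s'}$ is $r(N)$, where $r(k)$ is proportional to $e^{-\delta k}$ and $\delta=1/s-1/s'$. Comparing the two measures on $[B/2,3B/2]$ and on $[3B/2,5B/2]$ gives $r(B/2)\to\infty$ and $r(5B/2)\to0$. So $\delta B\to\infty$, and $kr(k)$ decreases for $k\ge5B/2$. Therefore $\bE_s[N;N\ge5B/2]\le\frac52B\,r(5B/2)=o(B)$, proving the claim.

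Now \eqref{sym} and Jensen's inequality give $\bE_s|\Sigma|=o(\bE_sN)$, uniformly in $(c_u)$. Apply this to indicators of half-lines ending at quantiles of $\nu_\sigma$. It shows that the distribution functions of $\omega_\la$ and $\nu_\sigma$ are uniformly close in probability. Choosing one typical $\la$ for each $\sigma$, we find $a(\sigma)\to\infty$ such that
\begin{equation}\label{wave}
\nu_\sigma^{a(\sigma)}\longrightarrow\omega\quad\text{weakly.}
\end{equation}
We may take $a$ continuous: replace it by the unique root of $\int\tanh(t-a)\,d\nu_\sigma=\int\tanh t\,d\omega$, which differs from it by $o(1)$. Put $d(\sigma)=a(\sigma)-\sigma$.

\smallskip\noindent\emph{Step 2: $d$ does not tend to $+\infty$.}
We have $G(t-1)/G(t)\to\infty$ as $t\to\infty$. So $d\to+\infty$ would imply $W(\sigma+1)/W(\sigma)\to\infty$. But $W(\sigma)=O(e^\sigma)$ by \eqref{hbound}.

\smallskip\noindent\emph{Step 3: $d$ does not tend to $-\infty$.}
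Suppose that it does. Fix $R$ with $\omega(-R,R)>1/2$, and put $\psi(t)=\log\rho[t-R,t+R]$. This is finite for large $t$, since $a$ takes all large values. Let $L$ be large. For large $\sigma$, by \eqref{wave}, each interval of radius $R$ about $a\pm L$ has at most $e^{-4R-1}$ times the $\nu_\sigma$-mass of the one about $a$. Since $e^{-t}G(t)$ decreases, this gives
\[
\psi(a\pm L)+g(d\pm L+R)\le\psi(a)+g(d-R)-1 .
\]
Put
\[
p(L)=\liminf_{t\to+\infty}\bigl(\psi(t+L)-\psi(t)\bigr),\qquad p_*(L)=\liminf_{t\to-\infty}\bigl(g(t-L)-g(t)\bigr).
\]
The functions $a\to+\infty$ and $d\to-\infty$ are continuous. So the two inequalities give $p(L)\le p_*(L+2R)-1$ and $p_*(L-2R)\le p(L)-1$. Hence $p_*(L+2R)\ge p_*(L-2R)+2$ for all large $L$.

This is impossible, because $-L\le p_*(L)\le0$ for all $L>0$. The lower bound holds because $h$ decreases. The upper bound holds because $G(t)=O(|t|)$ as $t\to-\infty$, by \eqref{hbound}.

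\smallskip\noindent\emph{Step 4: a functional equation.}
By Steps 2 and 3 and continuity, $d$ has a finite limit point. Let $d_*$ be any such point, say $d(\sigma_k)\to d_*$. Then $\nu_{\sigma_k}^{\sigma_k}\to\mu:=\omega^{-d_*}$. For $\tau\ge0$, the function $R_\tau(t)=G(t+\tau)/G(t)$ is continuous with values in $(0,e^\tau]$. The measure $\nu_{\sigma_k-\tau}^{\sigma_k}$ is proportional to $R_\tau\nu_{\sigma_k}^{\sigma_k}$. So if $0\le\tau_k\to\tau$, then $\nu_{\sigma_k-\tau_k}^{\sigma_k}\to C_\tau R_\tau\mu$, where $C_\tau$ is a normalizing constant. Comparing with \eqref{wave}, we see that $a(\sigma_k)-a(\sigma_k-\tau_k)$ has a limit $\eta(\tau)$, and
\begin{equation}\label{fe}
\mu^{\eta(\tau)}=C_\tau R_\tau\,\mu .
\end{equation}

We show that $\omega$ is not a point mass. Otherwise $\eta\equiv0$, so $d(\sigma_k-\tau_k)\to d_*+\tau$ for every sequence as above. In particular $d_*+2$ is a limit point. Let $\sigma_k'$ be the first time after $\sigma_k$ at which $d=d_*+1$. Pass to a subsequence along which $\tau_k=\min(1,\sigma_k'-\sigma_k)$ tends to some $\tau$. Then $d(\sigma_k'-\tau_k)\to d_*+1+\tau$. If $\tau>0$, this contradicts the choice of $\sigma_k'$. If $\tau=0$, it contradicts $d(\sigma_k)\to d_*$.

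So the support of $\mu$ contains two points $t_1<t_2$. Since $R_\tau(t_2)/R_\tau(t_1)\to0$ as $\tau\to\infty$, the function $\eta$ is not identically zero. By \eqref{fe}, the support is then invariant under a nonzero translation, so it is unbounded above.

\smallskip\noindent\emph{Step 5: $\eta(\tau)=\tau$.}
Let $0<\tau<\tau'$, $\eta=\eta(\tau)$ and $\eta'=\eta(\tau')$. Compute $\mu^{\eta+\eta'}$ from \eqref{fe} in the two possible orders. With $\nabla_cf(t)=f(t+c)-f(t)$, we get
\begin{equation}\label{comm}
\nabla_{\eta'}\nabla_\tau\,g=\nabla_\eta\nabla_{\tau'}\,g\qquad\text{on the support of }\mu .
\end{equation}
The function $h(y)$ is a power series in $e^{-y}$ with leading term $m_*e^{-m_*y}$. It has further terms, since $\sum_{m\in M}z^m\ne\exp(z^{m_*})$. Hence, for some $C_0\ne0$ and $k\ge1$,
\begin{equation}\label{expand}
g(t)=t+\log m_*-m_*e^t+g_0(t),\qquad g_0(t)\sim C_0\exp(-ke^t)\quad(t\to\infty).
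\end{equation}
Let $t\to\infty$ in \eqref{comm}. The terms in $e^t$ give $(e^{\eta'}-1)(e^\tau-1)=(e^\eta-1)(e^{\tau'}-1)$. So $e^{\eta(\tau)}=1+v(e^\tau-1)$ for a constant $v\ne0$, and $v>0$ because $\tau$ can be large. Thus $0<\eta<\eta'$. What remains of \eqref{comm} is
\[
g_0(t+\tau+\eta')-g_0(t+\tau)-g_0(t+\eta')=g_0(t+\tau'+\eta)-g_0(t+\tau')-g_0(t+\eta).
\]
If $\eta\ne\tau$, exactly one term has the smallest shift $\min(\tau,\eta)$, and it dominates all the others as $t\to\infty$. So $\eta=\tau$.

\smallskip\noindent\emph{Step 6: conclusion.}
Now \eqref{fe} says that translating the measure $\mu/G$ multiplies it by a constant. So $\mu(dt)=Ce^{\beta t}G(t)\,dt$ for some $\beta\in\R$. By \eqref{expand}, the logarithm of the density of $\omega$ is asymptotic to $-m_*e^{t+d_*}$, so $\omega$ determines $d_*$. Thus the continuous function $d$ has exactly one finite limit point, and it converges. Consequently
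\[
\rho^\sigma/W(\sigma)\longrightarrow Ce^{\beta t}\,dt\quad\text{vaguely as }\sigma\to\infty .
\]
This is \eqref{regular} with $\ell(x)=CW(\log x)$. As in Section~\ref{s:not}, $\ell$ is regularly varying of index $\beta$ and tends to infinity, so $\beta\ge0$. Finally, $\int y^\beta h(y)\,dy<\infty$ since $\mu$ is finite. If $M$ is infinite, then $\int h=\Lambda(0+)=\infty$, so $\beta>0$. \qed

\section{Two thresholds}\label{s:thr}

\subsection{Proof of Theorem~\ref{th1}: dense sets}
A set is \emph{complete} if every large integer is a sum of distinct elements of it. We use the following result.

\begin{theorem}[{Bergelson--Simmons~\cite[Main Theorem 2.1]{BS}}]\label{BS}
Let $B_1,B_2,B_3,C\subset\N$ be pairwise disjoint infinite sets. Their union is complete if
\begin{enumerate}
\item[(I)] each element of $B_i$ exceeds the sum of the smaller elements of $B_i$ by at most a constant;
\item[(II)] $\sum_{u\in C}\|u\theta\|=\infty$ for every irrational $\theta$;
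\item[(III)] the finite sums of distinct elements of $C$ meet every residue class to every modulus.
\end{enumerate}
\end{theorem}

Our hypothesis gives $A(x)-A(x/2)\ge c\sqrt x$ for large $x$. We claim that \emph{there is $p\in\N$ such that $(U\cap p\Z)/p$ stays complete after the removal of any $m_*$ elements.}

Reserve a subset of $U$, with at most one element in each dyadic block, which contains infinitely many non-multiples of $d$ whenever $U$ does. Form disjoint sets $B_1,B_2,B_3$, each with two unreserved elements of every large dyadic block. They satisfy (I), even after finitely many elements are removed. Let $C$ be the rest of $U$.

To check (II), let $Q$ be a large continued fraction denominator of $\theta$. The points $u\theta$ with $u\in C\cap(Q/2,Q]$ are $1/(2Q)$-separated modulo $1$, and there are at least $c\sqrt Q$ of them. So their norms sum to at least a positive constant. Since there are infinitely many $Q$, (II) holds.

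Let $\nu(d)\le\infty$ be the number of non-multiples of $d$ in $C$. Choose $\ep>0$ with $|C\cap[1,y]|\ge2\sqrt{\ep y}$ for large $y$. Taking $y=\ep d^2$ shows that $\nu(d)\ge\ep d$ for large $d$. We choose $p$ so that
\begin{equation}\label{choosep}
\nu(p)<\infty\qquad\text{and}\qquad\nu(pd)-\nu(p)\ge d+m_*\quad\text{for all }d\ge2 .
\end{equation}
If only finitely many $d$ have $\nu(d)<\infty$, take the largest. Otherwise let $p$ minimize $\nu(p)-\ep p/2$ over $p\ge2(2+m_*)/\ep$; then $\nu(pd)-\nu(p)\ge\ep p(d-1)/2\ge d+m_*$.

By the choice of the reserved set, $U$ has only finitely many non-multiples of $p$. Remove them and any $m_*$ further elements, and divide by $p$. Conditions (I) and (II) persist. By \eqref{choosep}, the new set $C$ has at least $d$ non-multiples of each $d\ge2$.

This implies (III). Indeed, consider the subset sums of $C$ to a given modulus, and let $d$ be the least period of this set of residues. Modulo $d$ it is invariant under no nonzero translation, so the same is true for the subset sums of any subset of $C$. Adjoining a non-multiple of $d$ to a subset therefore always produces a new residue. After $d-1$ steps we have all residues modulo $d$, so $d=1$. The claim now follows from Theorem~\ref{BS}.

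Finally, take $\la\in\cP_{U,M}$. Among any $m_*$ of its part sizes divisible by $p$, some nonempty subset has $\sum um_u\equiv0\pmod{m_*p}$. Deleting such subsets, we reach a partition with the same size modulo $m_*p$ and fewer than $m_*$ part sizes divisible by $p$. Add unused multiples of $p$, each with multiplicity $m_*$. By the claim, we obtain every large size congruent to $|\la|$ modulo $m_*p$. So $S$ is eventually periodic. Since $\beta\ge1/2$, the pair is good. \qed

\subsection{Proof of Theorem~\ref{th1}: the case $r>2$}
We adapt a construction of Cassels~\cite{Cas}; see also~\cite[\S1]{BS}. Let $\theta=\sqrt2$. Any $L$ consecutive integers include one with fractional part $\{u\theta\}=O(1/L)$. For each $k\ge k_0$, put into $U$ one integer $u\in(Bk^r,B(k+1)^r]$ with $\{u\theta\}=O(k^{1-r})$. Choose $k_0$ so that $\max M\cdot\sum_U\{u\theta\}<1$. Then every $\la\in\cP_{U,M}$ satisfies
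\[
\{|\la|\theta\}=\sum_um_u\{u\theta\}.
\]
For infinitely many $u\in U$, the value $\{u\theta\}$ is smaller than for all earlier elements of $U$. For such $u$, the only partition of $m_*u$ in the class is the rectangle $u^{m_*}$. Scaled rectangles cannot converge to a continuous element of $\cD$. \qed

\subsection{Proof of Theorem~\ref{th2}: a set with no limit shape}
The idea is to make one integer have far too many representations by small parts.

The set $U$ is built in \emph{levels}. Level $j\ge0$ contains the \emph{special} elements $3^j$ and $2\cdot3^j$, so $S=\N_0$. For large $j$ it also contains $k_j=\lceil\ell(3^j)\log3\rceil$ elements
\[
u_{j,i}=3^{j+i/k_j}(1+o(1))\in[3^j,3^{j+2}),\qquad0\le i<k_j .
\]
Any such set is regular of index $0$ with gauge $\ell$. We choose these elements in stages $g=1,2,\dots$. At stage $g$, the levels below some $J_0\ge g$ are already fixed. Let $J$ be very large in terms of $g$ and $J_0$, and put $K=2+\max_{j\le2J}k_j=o(\log J)$.

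\smallskip\noindent\emph{Structured levels.}
For $J_0\le j<J$, round $3^{j+i/k_j}$ down to a multiple $\tilde u$ of $3^{j-g}$. Let $u_{j,i}$ be the least integer $u\ge\tilde u$ which is neither special nor already used; then $u-\tilde u=O(j^2)$. For all other elements put $\tilde u=u$. Let $V$ be the set of elements of level below $J$. Let $T$ be the sum of the $\tilde u$ over a uniformly random subset of $V$. For $J/2\le j<J$ put
\[
c_j=\bE\,e(T/3^j),\qquad\text{so that}\quad|c_j|=\prod_{u\in V}\bigl|\cos(\pi\tilde u/3^j)\bigr| .
\]
The levels from $j+g$ on contribute $1$ to this product. The levels up to $j-3$ contribute $e^{-O(K)}$. In the other $g+2$ levels, $\tilde u/3^j$ is a multiple of $3^{-g-2}$, so each factor is at least $3^{-g-2}$. Hence $P:=\sum_j|c_j|^2\ge J^{1-o(1)}$.

Let $F(t)=\exp\sum_j\operatorname{Re}\bigl(\bar c_j\,e(t/3^j)\bigr)$. By Jensen's inequality, $\bE F(T)\ge e^P$. On the other hand, $e^{ax}\le\cosh a+x\sinh a$ for $|x|\le1$, and no nonempty signed sum of distinct numbers $3^{-j}$ is an integer. So the mean of $F$ over all residues modulo $3^J$ is at most $\prod\cosh|c_j|\le e^{P/2}$. Thus $T$ lies in some residue class modulo $3^J$ with probability at least $3^{-J}e^{P/2}$.

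Now $T=O(K3^J)$, and the true sum of the subset differs from $T$ by $O(J^4)$. So some integer $n_0=O(K3^J)$ is the sum of at least
\begin{equation}\label{spike}
2^{|V|}\,3^{-J}e^{\sqrt J}
\end{equation}
subsets of $V$.

\smallskip\noindent\emph{Random levels.}
Let $J'=J+\lceil\log J\rceil$ and $n=3^{J'}+n_0$. Levels above $J'$ cannot occur in a partition of $n$. For $J\le j\le J'$, choose the $u_{j,i}$ independently and uniformly among the unused nonspecial integers in $[3^{j+i/k_j},3^{j+(i+1)/k_j})$. Each has at least $3^J/(2K)$ possible values.

The levels $J,\dots,J'$ have $2^{O(K\log J)}$ subsets. A subset containing a random element has, in expectation, at most $2^{|V|}\cdot2K\,3^{-J}$ completions to $n$ by elements of $V$. So we can fix the choices so that at most $2^{|V|}3^{-J}e^{O(\log^2J)}$ partitions of $n$ use a random element. This is negligible compared with \eqref{spike}, which counts partitions of $n$ containing $3^{J'}$. In every partition of $n$ without a random element, the special parts sum to at least $n/2$, so $\la_1\ge n/6$.

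Thus each stage produces an $n$ with $\Pn(\la_1\ge n/6)\ge1/2$. By Lemma~\ref{nobig}, there is no limit shape. \qed

\subsection{Proof of Theorem~\ref{th2}: a set with a limit shape}
Add all powers of $2$ to the set just built; the gauge does not change. By uniqueness of binary expansions, under $\bP_s$ the parts which are powers of $2$ have sum $j$ with probability $(1-e^{-1/s})e^{-j/s}$. Likewise, the sum of those not exceeding $\delta s$ takes each value with probability $O_\delta(1/s)$.

The sum $N'$ of the other parts has mean $n-O(s)$, and is asymptotically normal on the scale $s\sqrt{\ell(s)}$, as in \S\ref{ss:zero}. So $0\le n-N'\le s\sqrt{\ell(s)}$ with probability bounded below. Hence \eqref{local} holds with right-hand sides $C_\delta/s$ and $ce^{-\sqrt{\ell(s)}}/s$. Their ratio is $e^{o(\ell(s))}$, which suffices for the conclusion of Theorem~\ref{conc}, and so for \eqref{shape}. \qed

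\section{Final remarks and open problems}\label{s:final}

\subsection{}
The idea of transferring limit shapes along linear bijections is that of~\cite{DP}. For $\beta>0$ the curve \eqref{shape} already appears in~\cite{Yak}; what is new is its range of validity and the converse.

Several tools are adapted from elsewhere. Lengthening an interval of subset sums, as in Lemma~\ref{absorb}, is standard for complete sequences~\cite{BE,CFP}, and so is the residue argument used for (III). The Fourier estimate in \S\ref{ss:zero} is in the spirit of Cassels~\cite{Cas}, whose completeness theorem assumes that the ratio in \eqref{growth} tends to infinity. The converse in Theorem~\ref{T2} is a Tauberian argument of Wiener's type. The bound on the mean of $F$ in Section~\ref{s:thr} is Rudin's inequality~\cite{Ru1}. The square-root threshold for infinite progressions in subset sums is due to Szemer\'edi and Vu~\cite{SV}, who need a large constant but no regularity.

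\subsection{}
For infinite $M\ne\N_0$, Theorem~\ref{main} classifies only the continuous limit shapes. By Proposition~\ref{rigid}, a discontinuous one would have to violate \eqref{neg}. We have not decided whether this can happen.

\subsection{}
The necessity of regularity for a continuous limit shape does not use admissibility. For sufficiency, Theorem~\ref{th1} shows that admissibility cannot simply be dropped. We do not know whether a continuous limit shape, taken through $S$, forces $S$ to be eventually periodic.

\end{document}
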